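# Point interactions with recoil in three dimensions: well-posedness, zero-range limit and the threshold for collapse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the dynamics of $n$ classical particles coupled to a quantum particle in $\mathbb R^3$ by zero-range forces, a model proposed by Dell'Antonio, Figari and Teta in 1999. The system is well posed in the energy space, and its only singularities are collisions. It is the limit of smooth Hamiltonian systems, with no mass renormalization. For an inverse-square pair potential between the classical particles, we find the sharp strength needed to prevent collapse; it does not depend on $n$. For prescribed trajectories, we prove for every $n$ the conjecture that the evolution preserves the form domain. The regularity we assume is necessary already for one Lipschitz trajectory.

## 1. Introduction

### 1.1 Previous results

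Dell'Antonio, Figari and Teta [DFT] constructed the unitary evolution for $n$ point interactions moving on prescribed $C^3$ trajectories. They solved the weak Schrödinger equation for smooth data supported away from the centres. They conjectured that the evolution is a continuous flow on the time-dependent form domain, and left open the optimal regularity of the trajectories. They presented their theorem as a preliminary step towards nonlinear models in which the quantum particle determines the motion of the centres.

Posilicano [P] proved the conjecture for one centre on a $C^2$ trajectory, by passing to its rest frame. To my knowledge these are the best previous results, and the nonlinear model has not been constructed even for $n=1$.

For Coulomb forces, coupled quantum–classical dynamics were constructed by Cancès and Le Bris [CL]; see also [B+]. There the form domain is fixed. Here it moves with the centres, and the force must be evaluated where the wave function is infinite.

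### 1.2 The model

Fix $\alpha_j\in\mathbb R$ and masses $M_j>0$, for $1\le j\le n$. For $y\in\mathbb R^{3n}$ let $d(y)=\min_{j\ne l}|y_j-y_l|$, with $d=\infty$ if $n=1$, and let $\mathcal C=\{d>0\}$. Let $W\in C^2(\mathcal C)$ be real, with $W,\nabla W,\nabla^2W$ bounded on each set $\{d\ge\delta\}$, $\delta>0$.

Write $\|\cdot\|$ for the norm of $L^2(\mathbb R^3)$. Inner products are antilinear in the first variable. Put
$$A=1-\Delta,\qquad G(x)=\frac{e^{-|x|}}{4\pi|x|},\qquad G_j=G(\cdot-y_j).$$
The point-interaction Hamiltonian $H_y$ has the following form domain and form [AGHH, T]:
$$V_y=\Big\{\psi=\phi+\sum_jq_jG_j:\ \phi\in H^1,\ q\in\mathbb C^n\Big\},\qquad Q_y(\psi)=\|\phi\|_{H^1}^2-\|\psi\|^2+\langle q,\Gamma q\rangle .$$
Here $\Gamma_{jj}=\alpha_j+1/4\pi$ and $\Gamma_{jl}=-G(y_j-y_l)$ for $j\neq l$. The phase space and the energy are
$$\mathcal P=\mathcal C\times\mathbb R^{3n}\times\mathbb C^n\times H^1\ni(y,v,q,\phi),\qquad E=Q_y(\psi)+\tfrac12\sum_jM_j|v_j|^2+W(y).$$

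Let $p_z(x)=(4\pi z)^{-3/2}e^{-|x|^2/4z}$. For functions of $x$ write $\psi^\varepsilon=p_\varepsilon*\psi$. Let $c_\varepsilon=2(4\pi)^{-3/2}\varepsilon^{-1/2}$, which is the value at $0$ of $p_\varepsilon*(4\pi|x|)^{-1}$.

A *solution* is a continuous curve in $\mathcal P$, with $\dot y=v$, such that
$$i\partial_t\psi=-\Delta\psi-\sum_jq_j\delta_{y_j},\tag{1}$$
$$\lim_{\varepsilon\downarrow0}\big[\psi^\varepsilon(t,y_j(t))-c_\varepsilon q_j(t)\big]=\alpha_jq_j(t),\tag{2}$$
$$M_j\dot v_j=F_j-\nabla_jW(y),\qquad F_j=\lim_{\varepsilon\downarrow0}2\operatorname{Re}\big(\bar q_j(t)\,\nabla\psi^\varepsilon(t,y_j(t))\big).\tag{3}$$
Limits and derivatives are taken in distributions. For a prescribed locally Lipschitz $y$, a solution of (1)–(2) is a continuous pair $(q,\phi)$ satisfying these two equations.

Lemma 2.1 removes the mollifier from this definition. It shows that (1)–(2) is the weak equation of [DFT, P], and that (3) is local conservation of momentum.

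### 1.3 Results

**Theorem A (well-posedness).** Every initial datum in $\mathcal P$ determines a unique maximal solution of (1)–(3), on an interval $(T_-,T_+)\ni0$. It has the following properties.

1. The functions $q$ and $v$ belong to $H^{3/4}_{\rm loc}$, and $\|\psi\|$ and $E$ are conserved.
2. The solution depends continuously on the datum, in $\mathcal P$, uniformly on compact subintervals of $(T_-,T_+)$.
3. If $T_\pm$ is finite, then $d(y(t))\to0$ as $t\to T_\pm$. In particular, all solutions are global when $n=1$.

Next let $\rho_j=p_{\varepsilon/2}(\cdot-y_j)$, with $\varepsilon$ small. Replace $Q_y$ in the energy by
$$\|\nabla u\|^2-\sum_j\frac{|\langle\rho_j,u\rangle|^2}{c_\varepsilon+\alpha_j}.$$
This is the usual separable interaction with renormalized coupling [BF]. Hamilton's equations are
$$i\partial_tu=-\Delta u-\sum_jq_j\rho_j,\qquad q_j=\frac{\langle\rho_j,u\rangle}{c_\varepsilon+\alpha_j},\qquad M_j\dot v_j=2\operatorname{Re}\big(\bar q_j\langle\rho_j,\nabla u\rangle\big)-\nabla_jW.\tag{4}$$
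The nonlinearity is locally Lipschitz, so (4) is locally well posed for $u\in H^1$. It conserves $\|u\|$ and its energy. Put $\Phi=u-\sum_jq_jG_j^{\varepsilon/2}$.

**Theorem B (zero-range limit).** Take a solution of (1)–(3). Solve (4) with the same initial positions and velocities and with $u(0)=\psi(0)^{\varepsilon/2}$. On each compact subinterval of $(T_-,T_+)$, this solution exists for small $\varepsilon$, and $(y,v,q,\Phi)$ converges uniformly in $\mathcal P$ to the solution of (1)–(3). In particular, $u\to\psi$ in $L^2$.

Let $\Omega=0.567\ldots$ be the solution of $\Omega e^\Omega=1$.

**Theorem C (threshold for collapse).** Let $n\ge2$, $\mathfrak m>0$, and $W=g\sum_{j<l}|y_j-y_l|^{-2}$.

1. If $g>\Omega^2\mathfrak m$, every solution with $\|\psi\|^2=\mathfrak m$ is global, and $\inf_td(y(t))>0$.
2. Suppose all $\alpha_j\ge0$. Every solution with $x\psi(0)\in L^2$ and $E<0$ ends in a collision in finite time, in both time directions. If $g<\Omega^2\mathfrak m$, such solutions exist with $\|\psi\|^2=\mathfrak m$.

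In particular, when $W=0$ and all $\alpha_j\ge0$, collapse occurs for arbitrarily small $\|\psi\|$.

**Theorem D (prescribed trajectories).** Let $y:\mathbb R\to\mathcal C$ be locally Lipschitz.

1. Suppose $\dot y\in H^{1/4}_{\rm loc}$. Then (1)–(2) has a unique global solution for every initial time $s$ and every datum in $V_{y(s)}$. The solution maps $U(t,s):V_{y(s)}\to V_{y(t)}$ are isomorphisms, jointly strongly continuous in the coordinates $(q,\phi)$. They extend to a unitary propagator on $L^2$.
2. Let $n=1$. If near every time $s$ there is a solution with $q(s)\ne0$, then $\dot y\in H^{1/4}_{\rm loc}$.

We do not treat the limit $n\to\infty$, the borderline $g=\Omega^2\mathfrak m$, or collapse for negative $\alpha_j$.

**Method.** We use an equation in time for the charges $q_j$, as in [SY, DFT]. We solve it in $H^{3/4}$, the space used for fixed centres in [ADFT]. Along a rough curve, a free $H^1$ wave has a trace in $H^{1/4}$, and its gradient has a trace in $H^{-1/4}$. The divergent part of $\bar q_j\nabla\psi^\varepsilon(y_j)$ turns out to be purely imaginary. Hence $F_j\in H^{-1/4}$ and $v\in H^{3/4}$, which is half a derivative more than the linear theory needs. This margin closes a fixed-point argument.

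## 2. Mollified identities

Let $y$ be Lipschitz and $(q,\phi)$ continuous, and assume (1). Then $u=\psi^{\varepsilon/2}$ satisfies the first equation of (4), and $\Phi=\phi^{\varepsilon/2}$. Define
$$r_j^\varepsilon=\langle\rho_j,u\rangle-(c_\varepsilon+\alpha_j)q_j,\qquad F_j^\varepsilon=2\operatorname{Re}\big(\bar q_j\langle\rho_j,\nabla u\rangle\big).$$
Thus (2) says that $r^\varepsilon\to0$, and $F=\lim F^\varepsilon$. System (4) instead imposes $r^\varepsilon=0$ and uses the force $F^\varepsilon$.

Set $(\Gamma_\varepsilon)_{jl}=(c_\varepsilon+\alpha_j)\delta_{jl}-G^\varepsilon(y_j-y_l)$. Then $\Gamma_\varepsilon\to\Gamma$ uniformly on each set $\{d\ge\delta\}$. Expanding the definitions gives
$$r_j^\varepsilon=\langle\rho_j,\Phi\rangle-(\Gamma_\varepsilon q)_j,\tag{5}$$
$$e_\varepsilon:=\|\nabla u\|^2-\sum_j\Big[(c_\varepsilon+\alpha_j)|q_j|^2+2\operatorname{Re}\bar q_jr_j^\varepsilon\Big]=\|\Phi\|_{H^1}^2-\|u\|^2+\langle q,\Gamma_\varepsilon q\rangle.\tag{6}$$
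In particular $e_\varepsilon\to Q_y(\psi)$. If $q\in H^{3/4}$, differentiation gives
$$\frac d{dt}\|u\|^2=2\operatorname{Im}\sum_j\bar q_jr^\varepsilon_j,\qquad \frac d{dt}e_\varepsilon=-\sum_j\Big[2\operatorname{Re}\dot{\bar q}_jr_j^\varepsilon+v_j\cdot F_j^\varepsilon\Big].\tag{7}$$
For the second identity, use $\frac d{dt}\|\nabla u\|^2=2\operatorname{Re}\sum_j\bar q_j\langle\rho_j,\partial_tu\rangle$.

The current $J=\operatorname{Im}(\bar\psi\nabla\psi)$ is integrable, and it is the $L^1$ limit of the current of $u$. Indeed, the terms $|q_j|^2G_j\nabla G_j$ are real, $\nabla G\in L^{6/5}$, $\phi\in L^6$, and different $G_j$ have different singular points. Similarly, $\langle\nabla G_j,\psi\rangle:=\lim\langle\nabla G_j^\varepsilon,\psi\rangle$ exists, because the diagonal term vanishes by parity. Both limits are locally uniform in time.

**Lemma 2.1.** Under these assumptions the limits in (2) and (3) exist. Condition (2) is equivalent to
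$$i\Big(\frac d{dt}\langle G_j,\psi\rangle+v_j\cdot\langle\nabla G_j,\psi\rangle\Big)=Q_y(G_j,\psi).\tag{8}$$
If a real $\chi\in C_c^\infty(\mathbb R^3)$ equals $1$ near $y_j(t)$ and $0$ near the other centres, then
$$F_j=-\frac d{dt}\int\chi J+\int\Big[2\operatorname{Re}\big(\nabla\bar\psi\,(\nabla\chi\cdot\nabla\psi)\big)-\tfrac12|\psi|^2\nabla\Delta\chi\Big].\tag{9}$$

*Proof.* Equation (1) reads $i\partial_t\psi=A\phi-\psi$. With $G_j^\varepsilon$ in place of $G_j$, the left side of (8) therefore equals $\phi^\varepsilon(y_j)-\langle G_j^\varepsilon,\psi\rangle$. Now use (5) and $Q_y(G_j,\psi)=(\Gamma q)_j-\langle G_j,\psi\rangle$.

In the usual local momentum identity for $u$, the sources contribute
$$-2\operatorname{Re}\sum_l\bar q_l\langle\rho_l,\chi\nabla u+\tfrac12u\nabla\chi\rangle=-F_j^\varepsilon+o(1).$$
Since $u\to\psi$ in $H^1$ near $\operatorname{supp}\nabla\chi$, (9) follows. ∎

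The weak equation $i\langle w,\partial_t\psi\rangle=Q_y(w,\psi)$ is (1) for $w\in H^1$, and is (8) for $w=G_j$. Formula (9) determines the force by momentum balance, as Dirac did for the classical electron [D].

By (8) and (9), solutions on adjacent intervals glue together. The equations are invariant under $(y(t),\psi(t))\mapsto(y(-t),\bar\psi(-t))$, so it suffices to work forward in time.

**Lemma 2.2.** Given $\delta,\theta>0$, there are $C,\varepsilon_0>0$ such that
$$|q|\le\theta\|\Phi\|_{H^1}+C\|u\|$$
whenever $u=\Phi+\sum_j q_jG_j^{\varepsilon/2}$, $d(y)\ge\delta$ and $0\le\varepsilon\le\varepsilon_0$. Consequently, on $\{d\geq\delta\}$, the energy and the $L^2$ norm control $|v|+|q|+\|\Phi\|_{H^1}$, uniformly in small $\varepsilon\ge0$.

*Proof.* Pair $u$ with $p_\lambda(\cdot-y_j)$, where $\varepsilon\le\lambda\le 1$. The matrix $G^{\lambda+\varepsilon/2}(y_j-y_l)$ has diagonal entries at least $c\lambda^{-1/2}$ and bounded off-diagonal entries. For small $\lambda$ this gives
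$$\lambda^{-1/2}|q|\lesssim\lambda^{-1/4}\|\Phi\|_{H^1}+\lambda^{-3/4}\|u\|.$$
Choose $\lambda$ small. The last assertion follows from (6). ∎

## 3. The field near a moving source

For functions of time, $\|\cdot\|_\sigma$ is the norm of $H^\sigma(-3,3)$, and $\hat g(\omega)=\int e^{i\omega t}g(t)\,dt$. Charges, and the inputs of all integral operators in time, are supported in $[-2,2]$. We use three standard one-dimensional facts.

* **(F1)** For $\sigma>1/2$ and $|\nu|\le\sigma$, $H^\sigma\cdot H^\nu\subset H^\nu$. By duality, $H^{1/4}\cdot H^{-1/4}\subset H^{-3/4}$.
* **(F2)** For $|\nu|<1/2$, indicators of intervals are uniformly bounded multipliers of $H^\nu$, strongly continuous in the endpoints. For $-\frac12<\nu\le\sigma<\frac12$ and $T\le1$, we have $\|1_{[0,T]}g\|_\nu\lesssim T^{\sigma-\nu}\|g\|_\sigma$.
* **(F3)** No nonzero element of $H^{-1/2}$ is supported at a point.

Fix $N\ge1$ and a configuration $\bar y$ with $d(\bar y)\ge1/N$. Call a Lipschitz curve $y$ on $\mathbb R$ *admissible* if
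$$\operatorname{supp}v\subset[0,1],\qquad|v|\le N,\qquad|y_j(t)-\bar y_j|\le d(\bar y)/4 ,$$
where $v=\dot y$. Call it *regular* if also $\|v\|_{1/4}\le N$. Both classes are convex. Constants in this section depend only on $N$, $n$ and the exponents. They are uniform in $0\le\varepsilon\le1$.

In integral kernels we write
$$s=t-\tau,\qquad z=\varepsilon+is,\qquad X=y_j(t)-y_j(\tau).$$
A kernel is *causal* if it is restricted to $s>0$. Since $\operatorname{Re}(1/z)\ge0$ and $|X|\lesssim|s|$,
$$|p_z(X)-p_z(0)|\lesssim|X|^2|z|^{-5/2}\lesssim|s|^{-1/2}.\tag{10}$$

**Lemma 3.1.** A causal kernel with $|k|+s|\partial_tk|+s|\partial_\tau k|\lesssim s^{-1/2}$ maps $H^0\to H^\nu$ and $H^{-\nu}\to H^0$ for $0\le\nu<1/2$.

*Proof.* Decompose smoothly into dyadic pieces $s\sim h$. By Schur's test, a piece has norm $O(h^{1/2})$ on $H^0$ and norm $O(h^{-1/2})$ from $H^0$ to $H^1$. Interpolate and sum. The same argument applies to the adjoint. ∎

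Let $(\mathcal T_jf)(t)=(e^{it\Delta}f)(y_j(t))$. Its adjoint is $\mathcal T_j^*g=\int e^{-i\tau\Delta}\delta_{y_j(\tau)}\,g(\tau)\,d\tau$.

**Lemma 3.2.** For admissible $y$,
$$\|\mathcal T_jf\|_{-1/4}\lesssim\|f\|,\qquad\|\mathcal T_jf\|_{1/4}\lesssim\|f\|_{H^1}.$$
For regular $y,\tilde y$,
$$\|(\mathcal T_j-\tilde{\mathcal T}_j)f\|_{-1/4}+\|(\mathcal T_j-\tilde{\mathcal T}_j)\nabla f\|_{-3/4}\lesssim\|y-\tilde y\|_1\|f\|_{H^1}.$$

*Proof.* For $g\in C_c^\infty(-3,3)$,
$$\|e^{\varepsilon\Delta/2}\mathcal T_j^*g\|^2=\iint\bar g(t)\,p_z(X)\,g(\tau)\,d\tau\,dt.$$
By (10), replacing $X$ by $0$ costs $O(\|g\|_0^2)$. The result is $c\int_0^\infty\sqrt\omega\,e^{-\varepsilon\omega}|\hat g|^2d\omega\lesssim\|g\|_{1/4}^2$. Duality gives the first bound.

For Schwartz $f$,
$$(\mathcal T_jf)'=i\mathcal T_j\Delta f+v_j\cdot\mathcal T_j\nabla f.\tag{11}$$
Hence $\|\mathcal T_jf\|_{3/4}\lesssim\|f\|_{H^2}+\|\mathcal T_j\nabla f\|_0$. Sobolev embedding gives $\mathcal T_j:H^3\to H^{3/4}$, and interpolation with the first bound gives $\mathcal T_j:H^{3/4}\to H^0$. The same inequality now gives $\mathcal T_j:H^2\to H^{3/4}$. A second interpolation gives $\mathcal T_j:H^1\to H^{1/4}$.

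For regular $y$, (11) and (F1) give $\|\mathcal T_jAf\|_{-3/4}\lesssim\|f\|_{H^1}$. Thus $\mathcal T_j:H^{-1}\to H^{-3/4}$. Finally,
$$(\mathcal T_j-\tilde{\mathcal T}_j)f=(y_j-\tilde y_j)\cdot\int_0^1\mathcal T_j^\theta\nabla f\,d\theta,$$
where $\mathcal T_j^\theta$ belongs to the curve $\theta y+(1-\theta)\tilde y$. Apply (F1) to this identity for $f$ and for $\nabla f$. ∎

The field emitted by the $j$-th centre is
$$S_j(t)=i\int_{-\infty}^te^{i(t-\tau)\Delta}\delta_{y_j(\tau)}\,q_j(\tau)\,d\tau .$$

**Lemma 3.3.** For admissible $y$ and $q_j\in H^{3/4}$,
$$S_j(t)-q_j(t)G_j=-e^{it\Delta}A^{-1}\Big[\mathcal T_j^*\big(1_{\tau<t}(\dot q_j-iq_j)\big)-\operatorname{div}\mathcal T_j^*\big(1_{\tau<t}\,q_jv_j\big)\Big].\tag{12}$$
If $y$ is regular, this function is continuous in $t$ with values in $H^1$, and its norm is $O(\|q_j\|_{3/4})$.

*Proof.* For smooth $q_j$, apply Duhamel's formula to
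$$(\partial_t-i\Delta)(q_jG_j)=iq_j\delta_{y_j}+(\dot q_j-iq_j)G_j-q_jv_j\cdot\nabla G_j.$$
By Lemma 3.2, $\mathcal T_j^*$ maps $H^{-1/4}\to H^{-1}(\mathbb R^3)$ and $H^{1/4}\to L^2(\mathbb R^3)$. Density, (F1) and (F2) finish the proof. ∎

For $j\ne l$, let $K^m_{jl}$ have the causal kernel $i\nabla^mp_z(y_j(t)-y_l(\tau))$. When $\varepsilon=0$ it is defined as the sum of its dyadic pieces in $s$. Put $\sigma_*=1/2$ for admissible curves and $\sigma_*=3/4$ for regular ones.

**Lemma 3.4.** Let $m\in\{0,1,2\}$, $0\le\sigma\le\sigma_*$, $-\sigma_*\le\nu\le1$, and
$$\sigma-\nu>\tfrac14+\tfrac m2.$$
Then $K_{jl}^m:H^\sigma\to H^\nu$ is bounded. As $\varepsilon\to0$, it converges weakly to the operator with $\varepsilon=0$.

*Proof.* Put
$$\ell=|\bar y_j-\bar y_l|,\qquad x=y_j(t)-y_l(\tau),\qquad\mathcal E=e^{-|x|^2/4z}.$$
Then $\ell/2\le|x|\le2\ell$ and $|\mathcal E|\le1$. The sum of the pieces $s\sim h$ with $h<\varepsilon$ has a kernel that is exponentially small in $\ell^2/\varepsilon$, together with its $t$-derivative. Its norm from $H^0$ to $H^1$ is $O(\varepsilon)$.

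Now fix $\varepsilon\le h\lesssim1$, so that $|z|\sim h$ when $s\sim h$. Put $\mu=h/\ell\lesssim h$. Call $a(s,x)$ a *symbol* if it is supported in $h/2\le s\le2h$ and
$$|\partial_s^k\partial_x^\beta a|\le C_{k\beta}h^{-k}\ell^{-|\beta|}\qquad(\ell/2\le|x|\le2\ell).$$
Let $[a]$ be the operator on $L^2(\mathbb R)$ with kernel $a\mathcal E$. Its norm is $O(h)$. Below, constants may depend on finitely many $C_{k\beta}$.

We have
$$\partial_t\mathcal E=\Big(\frac{i|x|^2}{4z^2}-\frac{x\cdot v_j(t)}{2z}\Big)\mathcal E.$$
Multiplication and division by $b=i\mu^2|x|^2/4z^2$ preserve symbols. Hence there are symbols $a_1,\dots,a_4$ such that
$$\partial_t\circ[a]=\mu^{-2}[ba]+\mu^{-1}\big([a_1]+v_j\cdot[a_2]\big),\tag{13}$$
$$[a]=\mu^2\,\partial_t\circ[a/b]+\mu\big([a_3]+v_j\cdot[a_4]\big).\tag{14}$$

*Claim.* Fix $g$, and suppose $\|[a]g\|_{L^2}\lesssim\Theta$ for all symbols $a$. Then, for all symbols $a$,
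$$|\langle\xi,[a]g\rangle|\lesssim\Theta\,\mu^{2\gamma}\|\xi\|_{H^\gamma(\mathbb R)}\qquad(-1\le\gamma\le\sigma_*).$$

For $\gamma\le0$, use (13) and interpolation. For $\gamma>0$, let $\xi_1$ be the part of $\xi$ with frequencies $|\omega|\le\mu^{-2}$. Then
$$\|\xi-\xi_1\|_{L^2}+\mu^2\|\xi_1'\|_{L^2}\lesssim\mu^{2\gamma}\|\xi\|_{H^\gamma}.$$
By (14), it remains to bound $\mu\langle\xi_1,[a_3]g\rangle$ and $\mu\langle v_j\xi_1,[a_4]g\rangle$. They are $O(\Theta\mu\|\xi\|_{L^2})$, which suffices for $\gamma\le1/2$. For regular $y$ and $1/2<\gamma\le3/4$, apply to these two terms the case $\gamma=1/4$ just proved. By (F1) they are $O(\Theta\mu^{3/2}\|\xi\|_{H^\gamma})$. This proves the claim.

The same claim holds with $t$ and $\tau$ exchanged. Applying it first in $\tau$ and then in $t$ gives
$$\|[a]\|_{H^\sigma\to H^\nu}\lesssim h\mu^{2\sigma-2\nu}.$$
The dyadic piece of $K^m_{jl}$ has the form $h^{-3/2}\mu^{-m}[a]$. Its norm is therefore $O(h^{2\sigma-2\nu-m-1/2})$, which is summable. Each piece converges weakly as $\varepsilon\to0$, so the sum does too. ∎

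Define a regularized half derivative by
$$D_\varepsilon g=2(4\pi)^{-3/2}\,\partial_t\int_0^\infty z^{-1/2}g(t-s)\,ds.$$
For $\varepsilon>0$, integration by parts gives
$$i\int_0^\infty p_z(0)\,g(t-s)\,ds=(c_\varepsilon-D_\varepsilon)g.\tag{15}$$
For $\operatorname{Im}\omega>0$, the Fourier multiplier of $D_\varepsilon$ is therefore
$$d_\varepsilon(\omega)=c_\varepsilon-\int_{\mathbb R^3}\frac{e^{-\varepsilon k^2}}{k^2-\omega}\frac{dk}{(2\pi)^3}=-\frac{i\sqrt\omega}{4\pi}\,\mathsf w(\sqrt{\varepsilon\omega}),\qquad\mathsf w(\zeta)=\frac1{i\pi}\int_{\mathbb R}\frac{e^{-k^2}\,dk}{k-\zeta}.$$
The function $\mathsf w$ extends continuously to the closed upper half-plane. Its real part is the Poisson extension of a Gaussian, so it has no zeros there. Also $\zeta\mathsf w(\zeta)\to i/\sqrt\pi$ at infinity. Consequently
$$|d_\varepsilon(\omega)|\asymp\frac{|\omega|^{1/2}}{1+|\varepsilon\omega|^{1/2}}\qquad(\operatorname{Im}\omega\ge0).\tag{16}$$
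Thus $D_\varepsilon:H^\sigma\to H^{\sigma-1/2}$ is uniformly bounded and converges strongly to $D_0$. The inverse $D_0^{-1}$ is convolution with a multiple of $s_+^{-1/2}$. It is causal and gains half a derivative locally.

**Proposition 3.5.** Let $S=\sum_lS_l$ and $1/2<\kappa\le3/4$. For admissible $y$ there are causal linear operators $L_\varepsilon,B_\varepsilon$, $0\le\varepsilon\le1$, such that for $\varepsilon>0$
$$S^\varepsilon(t,y_j(t))=c_\varepsilon q_j-D_\varepsilon q_j+(L_\varepsilon q)_j\qquad(q\in H^0),$$
$$\nabla S^\varepsilon(t,y_j(t))=\tfrac i3c_\varepsilon q_jv_j+(B_\varepsilon q)_j\qquad(q\in H^\kappa).$$
They satisfy the following estimates.

(a) $\|L_\varepsilon q\|_{\sigma-3/10}\lesssim\|q\|_\sigma$ for $0\le\sigma\le\sigma_*$, and $\|B_\varepsilon q\|_{-1/2}\lesssim\|q\|_\kappa$.

(b) For regular $y$, $\|B_\varepsilon q\|_{-1/4}\lesssim\|q\|_\kappa$ and $\|B_\varepsilon q\|_{-3/4}\lesssim\|q\|_{1/4}$.

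(c) For regular $y,\tilde y$,
$$\|(L_\varepsilon-\tilde L_\varepsilon)q\|_{-1/4}+\|(B_\varepsilon-\tilde B_\varepsilon)q\|_{-3/4}\lesssim\|y-\tilde y\|_1\|q\|_\kappa.$$

Moreover, $L_\varepsilon q\rightharpoonup L_0q$ and $B_\varepsilon q\rightharpoonup B_0q$ in the spaces in (a) and (b).

*Proof.* Introduce the causal kernels
$$R=i\big(p_z(X)-p_z(0)\big),\qquad R'=-\frac X{2z}R,\qquad C=\tfrac13p_z(0)X.$$
All three satisfy the hypothesis of Lemma 3.1. By (15), the first formula holds with
$$(L_\varepsilon q)_j=Rq_j+\sum_{l\ne j}K_{jl}^0q_l.$$

Next, $i\nabla p_z(X)=R'+\frac13X\,\partial_sp_z(0)$. In the last term we may either integrate by parts in $\tau$ or take $\partial_t$ outside the integral. By (15), its action on $q_j$ is $\frac i3c_\varepsilon q_jv_j+\Lambda q_j$, where
$$\Lambda q_j=C\dot q_j-\tfrac i3D_\varepsilon(v_jq_j)=\partial_t(Cq_j)-\tfrac i3v_jD_\varepsilon q_j.\tag{17}$$
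So the second formula holds with
$$(B_\varepsilon q)_j=\Lambda q_j+R'q_j+\sum_{l\ne j}K^1_{jl}q_l.$$

Now (a) and (b) follow from Lemmas 3.1 and 3.4 and from (F1). Use the first expression in (17) for inputs in $H^\kappa$, and the second for inputs in $H^{1/4}$. Every term converges in distributions as $\varepsilon\to0$, which gives the weak convergence.

For (c), write $\delta$ for differences. Then
$$\delta K_{jl}^mq_l=\int_0^1\Big[\delta y_j\cdot K^{m+1,\theta}_{jl}q_l-K_{jl}^{m+1,\theta}\cdot(\delta y_l\,q_l)\Big]d\theta.$$
Lemma 3.4 gives $K^1:H^\kappa\to H^{-1/4}$ and $K^2:H^\kappa\to H^{-3/4}$, so these terms obey (c).

For the diagonal terms, use $q\in L^\infty$ and the bound $\|\delta X\|_{L^2_t}\le s\|\delta v\|_0$ at fixed $s$. Since $|\delta R|+|\delta R'|\lesssim s^{-3/2}|\delta X|$, Minkowski's inequality bounds their contributions in $H^0$.

In the same way, the dyadic pieces of $(\delta C)q_j$ have norms $O(h^{1/2})$ in $H^0$ and $O(h^{-1/2})$ in $H^1$, times $\|\delta v\|_0\|q\|_\kappa$. Hence $\partial_t(\delta C)q_j$ obeys the required bound in $H^{-3/4}$. Finally, $\delta v_j\,D_\varepsilon q_j\in L^2\cdot L^2\subset H^{-3/4}$. ∎

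## 4. Prescribed trajectories

Fix a real $\eta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Consider data $(y^0,q^0,\phi^0)$ at time $0$ and a trajectory on $[0,T]$, with $T\le1$. Extend the trajectory by constants, and suppose that the extension is admissible. For a Lipschitz trajectory this holds when $T$ is small.

Extend the charge to the past by $q=q^0\eta$ for $t\le0$, and set
$$f=\psi(0)-\sum_jS_j(0).$$
By Lemma 3.3 for centres at rest, $\|f\|_{H^1}\lesssim|q^0|+\|\phi^0\|_{H^1}$. The function $f$ depends only on the initial data, and does so continuously.

By Duhamel's formula, (1) with the initial condition is equivalent to
$$\psi(t)=e^{it\Delta}f+\sum_jS_j(t).\tag{18}$$
Proposition 3.5 gives
$$r^\varepsilon=\mathcal Tf^\varepsilon-D_\varepsilon q+(L_\varepsilon-\alpha)q,\qquad F_j^\varepsilon=2\operatorname{Re}\Big[\bar q_j\big(\mathcal T_j\nabla f^\varepsilon+(B_\varepsilon q)_j\big)\Big],\tag{19}$$
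where the second formula requires $q\in H^\kappa$. The divergent term has dropped out of the force because $\operatorname{Re}(i|q_j|^2v_j)=0$.

Letting $\varepsilon\to0$, we see that (2) is equivalent to
$$D_0q=\mathcal Tf+(L_0-\alpha)q\quad\text{on }(0,T),\tag{20}$$
and that, for $q\in H^\kappa$,
$$F_j=2\operatorname{Re}(\bar q_jb_j),\qquad b_j=\mathcal T_j\nabla f+(B_0q)_j.\tag{21}$$

**Proposition 4.1.**

(a) Let $q\in H^0$ satisfy (20) and equal $q^0\eta$ for $t<0$. After modification on $t>T$, it satisfies
$$q=q^0\eta+\eta D_0^{-1}1_{[0,T]}\big(\mathcal Tf-q^0D_0\eta+(L_0-\alpha)q\big).\tag{22}$$
It then obeys $\|q\|_{7/10}\lesssim\|f\|_{H^1}+|q^0|+\|q\|_{L^2(0,T)}$. If $y$ is regular, the same bound holds for $\|q\|_{3/4}$, and (18) is a solution of (1)–(2).

(b) If $y$ is regular and $T\le T_0(N)$, then (22) has exactly one solution. It satisfies $\|q\|_{3/4}\lesssim\|f\|_{H^1}+|q^0|$.

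*Proof.* (a) Put $p=q-q^0\eta$, and let $g\in H^{-3/10}$ be the bracket in (22). The distribution $D_0p-1_{[0,T]}g$ lies in $H^{-1/2}$ and is supported in $\{0\}\cup[T,\infty)$. By (F3), it is supported in $[T,\infty)$. Hence the right side of (22) agrees with $q$ for $t<T$. By causality, it solves (22).

By Proposition 3.5(a) and (F2), if a solution of (22) lies in $H^\sigma$ with $0\le\sigma\le\sigma_*$, then it lies in $H^{\min(\sigma+1/5,\,3/4)}$. Iteration gives the bounds. For regular $y$, Lemma 3.3 gives $\phi\in C([0,T];H^1)$.

(b) For $\sigma\in\{1/4,3/4\}$, Proposition 3.5(a) and (F2) give
$$\|\eta D_0^{-1}1_{[0,T]}(L_0-\alpha)q\|_\sigma\lesssim T^{1/5}\|q\|_\sigma.\tag{23}$$
Use the Neumann series. ∎

**Proposition 4.2.** For a solution of (1)–(2) along a regular curve, $\|\psi\|$ is constant and
$$Q_{y(t)}(\psi(t))-Q_{y(0)}(\psi(0))=-\sum_j\int_0^tv_j\cdot F_j.\tag{24}$$
The integral is the pairing of $H^{1/4}$ with $H^{-1/4}$.

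*Proof.* We have $q\in H^{3/4}$. By (19) and Proposition 3.5,
$$r^\varepsilon\rightharpoonup0\ \text{ in }H^{1/4}(0,T),\qquad F^\varepsilon\rightharpoonup F\ \text{ in }H^{-1/4}(0,T).\tag{25}$$
Since $\dot q\in H^{-1/4}$ and $v\in H^{1/4}$, we can integrate (7) and pass to the limit, using (F2). ∎

**Proof of Theorem D.** (1) Cover a compact time interval by finitely many intervals on which Proposition 4.1 applies. This gives existence, uniqueness and locally uniform bounds for $U(t,s)$ in the coordinates $(q,\phi)$.

Uniqueness gives the composition law. Joint strong continuity follows from these bounds and from $U(t,s)=U(t,0)U(s,0)^{-1}$. By Proposition 4.2, $U(t,s)$ is an $L^2$-isometric bijection between dense subspaces, so it extends to a unitary operator.

(2) Translate time so that we have a solution with $q\ne0$ on $[0,T]$, $T\le1$. For $n=1$ we have $L_0=R$, so Lemma 3.1 and (22) give $q\in H^{3/4}$ for every Lipschitz curve.

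Put $m=1_{[0,T]}qv$ and $Y=\mathcal T_1^*m$. Since $\phi(T)\in H^1$, (12) gives $\operatorname{div}Y\in H^{-1}$. The spatial Fourier transform of $Y$ is bounded, so $(-\Delta)^{-1/2}\operatorname{div}Y\in L^2$. Moreover,
$$\|e^{\varepsilon\Delta/2}(-\Delta)^{-1/2}\operatorname{div}Y\|^2=\iint\bar m(t)\cdot\mathcal N_z(X)\,m(\tau)\,d\tau\,dt,\qquad\mathcal N_z=-\int_0^\infty\nabla^2p_{z+\lambda}\,d\lambda.$$
The matrix $\mathcal N_z(x)$ is even in $x$, and its second derivatives are $O(|z|^{-5/2})$ for $|x|^2\lesssim|z|$. As in (10), replacing $X$ by $0$ therefore costs $O(\|m\|_0^2)$. The result is
$$c\int_0^\infty\sqrt\omega\,e^{-\varepsilon\omega}|\hat m(\omega)|^2d\omega,\qquad c>0.$$
Letting $\varepsilon\to0$ gives $P_+m\in H^{1/4}(\mathbb R)$, where $P_\pm$ project onto $\pm\omega>0$.

To treat negative frequencies, choose $\beta\in H^{3/4}(\mathbb R)$ equal to $\bar q/q$ on $[0,T]$. Since $v$ is real, $\bar m=\beta m$, and
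$$\overline{P_-m}=P_+(\beta P_+m)+P_+(\beta P_-m).$$
The first term lies in $H^{1/4}$ by (F1). The operator $P_+\beta P_-:L^2\to H^{1/4}$ is Hilbert–Schmidt, because
$$\int_0^\infty\!\!\int_{-\infty}^0(1+\omega)^{1/2}|\hat\beta(\omega-\omega')|^2\,d\omega'\,d\omega\lesssim\|\beta\|^2_{H^{3/4}}.$$
Thus $m\in H^{1/4}$, and $v=m/q\in H^{1/4}(0,T)$. ∎

## 5. The coupled system

This section proves Theorem A, except for continuous dependence. Constants may depend on upper bounds for $1/d(y^0)$, $|v^0|$, $|q^0|$ and $\|\phi^0\|_{H^1}$, but not on $T$.

**Existence.** Let $\mathcal Z_T$ be the set of $\mathbb R^{3n}$-valued functions $v$, supported in $[0,T]$, such that
$$\|v-1_{[0,T]}v^0\|_{L^\infty}+\|v-1_{[0,T]}v^0\|_{1/4}\le1.$$
This set is complete in the $L^2$ metric. For a fixed $N$ and small $T$, all the curves $y=y^0+\int_0^tv$ are regular, with $\bar y=y^0$.

Given $v\in\mathcal Z_T$, let $q$ solve (22), and define $b$ and $F$ on $(-3,3)$ by (21). Then
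$$\|q\|_{3/4}+\|b\|_{-1/4}+\|F\|_{-1/4}\lesssim1.$$
Let $\Pi_j\in H^{3/4}$ be the primitive of $M_j^{-1}(F_j-\nabla_jW(y))$ that vanishes at $0$. Define
$$v^\sharp=1_{[0,T]}(v^0+\Pi).$$
The embedding $H^{3/4}\subset C^{1/4}$ and (F2) give
$$\|1_{[0,T]}\Pi\|_{L^\infty}+\|1_{[0,T]}\Pi\|_{1/4}\lesssim T^{1/5}\|\Pi\|_{3/4}\lesssim T^{1/5}.\tag{26}$$
So $v\mapsto v^\sharp$ preserves $\mathcal Z_T$ for small $T$.

Take $v,\tilde v\in\mathcal Z_T$, and write $\delta$ for differences. Note that $\|\delta y\|_1\lesssim\|\delta v\|_0$. Subtract the two equations (22). By (23) with $\sigma=1/4$, Lemma 3.2 and Proposition 3.5(c),
$$\|\delta q\|_{1/4}\lesssim\|(\delta\mathcal T)f\|_{-1/4}+\|(\delta L_0)\tilde q\|_{-1/4}\lesssim\|\delta v\|_0.$$
Using also Proposition 3.5(b),
$$\|\delta b\|_{-3/4}\le\|(\delta\mathcal T)\nabla f\|_{-3/4}+\|B_0\delta q\|_{-3/4}+\|(\delta B_0)\tilde q\|_{-3/4}\lesssim\|\delta v\|_0.$$
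By (F1),
$$\|\delta F\|_{-3/4}\lesssim\|\delta q\|_{1/4}\|b\|_{-1/4}+\|\tilde q\|_{3/4}\|\delta b\|_{-3/4}\lesssim\|\delta v\|_0 .$$
The difference of the terms $\nabla W$ obeys the same bound.

By causality, $\delta\Pi$ vanishes on $(-3,0)$. This fixes the constant of integration, so
$$\|\delta\Pi\|_{1/4}\lesssim\|\delta\Pi'\|_{-3/4}\lesssim\|\delta v\|_0.$$
By (F2), $\|\delta v^\sharp\|_0\lesssim T^{1/4}\|\delta v\|_0$, and the map is a contraction for small $T$. Its fixed point lies in $H^{3/4}(0,T)$ and has initial value $v^0$. Together with (18), it gives a solution of (1)–(3).

**Uniqueness.** Take any solution, assuming only continuity in $\mathcal P$. On a short interval its trajectory is admissible, so $q\in H^{7/10}$ by Proposition 4.1(a). Then (21) and Proposition 3.5(a) give $F\in H^{-1/2}$, and (3) gives $v\in H^{1/2}(0,T)$.

The trajectory is therefore regular for some $N$. Hence $F\in H^{-1/4}$ and $v\in H^{3/4}(0,T)$. By the first inequality in (26), $1_{[0,T']}v\in\mathcal Z_{T'}$ for small $T'$, and it is the fixed point constructed above. This proves local uniqueness, and hence uniqueness.

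**Conservation and continuation.** Since $v\in H^{3/4}$, we may pair (3) with $1_{[0,t]}v_j$. Adding the result to (24) shows that $E$ is conserved. The $L^2$ norm is conserved by Proposition 4.2. Gluing preserves the $H^{3/4}$ regularity of the continuous functions $q$ and $v$, by (F2) applied to their derivatives.

Suppose that $T_+<\infty$ and $d(y(t_k))\ge\delta>0$ for a sequence $t_k\to T_+$. Lemma 2.2 bounds $v$, $q$ and $\phi$ at the times $t_k$. The local existence time starting from $t_k$ is then bounded below, contradicting maximality. ∎

## 6. Continuous dependence and the zero-range limit

Call (1)–(3) the system with $\varepsilon=0$, and in that case put $u=\psi$ and $\Phi=\phi$.

**Proposition 6.1.** Let $\varepsilon_m\ge0$ tend to $0$. Let $(y^m,v^m,q^m,\Phi^m)$ solve the system with parameter $\varepsilon_m$, and suppose that the initial values converge in $\mathcal P$. Consider the solution of (1)–(3) with the limiting datum. On every compact subinterval of its lifespan, the approximating solutions exist for large $m$ and converge to it uniformly in $\mathcal P$.

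*Proof.* By conservation and Lemma 2.2, there is $T>0$ such that, for large $m$, the solutions exist on $[0,T]$ and satisfy
$$|v^m|+|q^m|+\|\Phi^m\|_{H^1}\lesssim1.\tag{27}$$
Their trajectories are admissible, with $\bar y=y^0$ the limiting initial position. The time $T$ depends only on bounds for the energy, the $L^2$ norm and $1/d(y^0)$. It therefore suffices to prove convergence on $[0,T]$ and iterate.

Extend the charges to the past as in Section 4. Then $u^m=e^{it\Delta}f_m+\sum_jS_j^{\varepsilon_m/2}$, where
$$f_m=\Phi^m(0)-\sum_j\big(S_j(0)-q_j^m(0)G_j\big)^{\varepsilon_m/2}\longrightarrow f\quad\text{in }H^1.$$
Formulas (19) hold with $f^\varepsilon$ replaced by $f_m^{\varepsilon_m/2}$.

*Step 1: the charges are bounded in $H^{13/25}(-\infty,T)$.* For $\varepsilon_m=0$ this follows from Proposition 4.1(a). Suppose $\varepsilon=\varepsilon_m>0$, and drop the index $m$. Since $i\partial_tu=A\Phi-u$, differentiating the definition of $q_j$ in (4) gives
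$$|\dot q_j|\lesssim c_\varepsilon^{-1}\|\rho_j\|_{H^1}\lesssim\varepsilon^{-3/4}.\tag{28}$$

Extend $q$ beyond $T$ by reflection and a cutoff. Then $\|q\|_\sigma$ is comparable to $\|q\|_{H^\sigma(-\infty,T)}$ for $0\le\sigma\le1$. Put $p=q-q(0)\eta$ and $\Theta=1+\|q\|_{1/2}$. By $r^\varepsilon=0$ and Proposition 3.5(a),
$$D_\varepsilon p=1_{[0,T]}g\ \text{ on }(-\infty,T),\qquad\text{with }\|g\|_{1/5}\lesssim\Theta.$$

By (16), $1/d_\varepsilon$ is bounded and holomorphic on $\operatorname{Im}\omega\ge1$. By the Paley–Wiener theorem, $e^{-t}p$ agrees on $(-\infty,T)$ with the function $P$ defined by
$$\hat P(\omega)=d_\varepsilon(\omega+i)^{-1}\,\widehat{\big(e^{-t}1_{[0,T]}g\big)}(\omega).$$
Split $P=P_1+P_2$ into the frequencies $|\omega|\le1/\varepsilon$ and $|\omega|>1/\varepsilon$. By (16),
$$\|P_1\|_{H^{7/10}}\lesssim\Theta,\qquad\|P_1\|_{H^1}\lesssim\varepsilon^{-3/10}\Theta,\qquad\|P_2\|_{H^{1/5}}\lesssim\varepsilon^{1/2}\Theta.$$
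By (28), also $\|P_2\|_{H^1(-\infty,T)}\lesssim\varepsilon^{-3/4}\Theta$.

Interpolate the two bounds for $P_2$ with weights $3/5$ and $2/5$. The powers of $\varepsilon$ cancel, and $\|P_2\|_{H^{13/25}(-\infty,T)}\lesssim\Theta$. Thus
$$\|q\|_{13/25}\lesssim1+\|q\|_{1/2}.$$
Since $13/25>1/2$ and $\|q\|_0\lesssim1$, interpolation absorbs the last term.

*Step 2: the velocities are bounded in $H^{3/4}(0,T)$.* By (19) and Proposition 3.5(a), the forces are bounded in $H^{-1/2}$. So $v^m$ is bounded in $H^{1/2}(0,T)$, and the trajectories are regular with a common $N$. Proposition 3.5(b) now bounds the forces in $H^{-1/4}$, which gives the claim.

*Step 3: identification of the limit.* Along a subsequence, $q^m\to q$ in $H^{51/100}$ and $v^m\to v$ uniformly on $[0,T]$. The limiting trajectory is regular.

By Lemma 3.2 and Proposition 3.5, we may pass to the limit in the first formula of (19), and we obtain (20). The factor multiplying $\bar q^m_j$ in the second formula is bounded in $H^{-1/4}$. By the same results it converges to $b_j$ in distributions, hence weakly in $H^{-1/4}$. By (F1), the forces converge weakly to (21).

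By Proposition 4.1(a), the limit defines a solution of (1)–(3). By uniqueness, the whole sequence $(y^m,v^m,q^m)$ converges uniformly on $[0,T]$.

*Step 4: strong convergence of the field.* Let $t_m\to t$ in $[0,T]$. Duhamel's formula gives $u^m(t_m)\to\psi(t)$ in $H^{-2}$. By (27), $\Phi^m(t_m)\rightharpoonup\phi(t)$ in $H^1$. By (6), the sum of the energy and $\|u^m\|^2$ equals
$$\|\Phi^m\|_{H^1}^2+\langle q^m,\Gamma_{\varepsilon_m}q^m\rangle+\tfrac12\sum_jM_j|v_j^m|^2+W(y^m),$$
where $\Gamma_0=\Gamma$. This quantity is conserved, and it converges at time $0$. Hence $\|\Phi^m(t_m)\|_{H^1}\to\|\phi(t)\|_{H^1}$. The convergence is therefore strong, and uniform in time. ∎

Taking $\varepsilon_m=0$ completes the proof of Theorem A.

**Proof of Theorem B.** It remains to check that the initial values converge. The functional $\phi\mapsto\phi^\varepsilon(y_j)$ has norm $O(\varepsilon^{-1/4})$ on $H^1$. By density of smooth functions, its value at a fixed $\phi$ is $o(\varepsilon^{-1/4})$.

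By (5), the initial charge in (4) therefore differs from $q^0$ by $o(\varepsilon^{1/4})$. Since $\|G^{\varepsilon/2}\|_{H^1}\lesssim\varepsilon^{-1/4}$, it follows that $\Phi(0)\to\phi^0$ in $H^1$. ∎

## 7. The threshold for collapse

Write $r_{jl}=|y_j-y_l|$. Let $\mathsf A(k)$ be the matrix with zero diagonal and off-diagonal entries $e^{-kr_{jl}}/r_{jl}$. We use two facts from [AGHH, Section II.1.1]:

* The essential spectrum of $H_y$ is $[0,\infty)$.
* For $k>0$, $-k^2$ is an eigenvalue of $H_y$ exactly when $k$ is an eigenvalue of $\mathsf A(k)-4\pi\operatorname{diag}(\alpha_j)$.

For two centres at distance $r$ with $\alpha=0$, this gives the eigenvalue $-\Omega^2/r^2$, familiar from the Born–Oppenheimer treatment of the Efimov effect [FRS, FST]. The next lemma shows that the same constant works for every $n$.

**Lemma 7.1.** Let $k_*=\Omega\big(\sum_{j<l}r_{jl}^{-2}\big)^{1/2}$ and $a=4\pi\max(0,-\min_j\alpha_j)$. Then $H_y\ge-(k_*+a)^2$.

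*Proof.* Put $x_{jl}=\Omega/(k_*r_{jl})$, so that $\sum_{j<l}x_{jl}^2=1$. Using $e^\Omega=1/\Omega$, $1-1/x\le\log x$ and $\Omega>1/2$, we find
$$\mathsf A(k_*)_{jl}/k_*=x_{jl}\,e^{\Omega(1-1/x_{jl})}\le x_{jl}^{1+\Omega}\le x_{jl}^{3/2}.$$

Let $\xi\in\mathbb R^n$ be a unit vector, and put $w_j=\xi_j^2$ and $\Sigma=\sum_jw_j^2$. Then $w_jw_l\le\Sigma/2$ for $j\ne l$, and $\sum_{j<l}w_jw_l=(1-\Sigma)/2$. Hence
$$\sum_{j<l}w_j^2w_l^2\le\frac{\Sigma(1-\Sigma)}4\le\frac1{16}.$$
By Hölder's inequality,
$$\frac{|\langle\xi,\mathsf A(k_*)\xi\rangle|}{k_*}\le\sum_{j<l}x_{jl}^{3/2}\,2|\xi_j\xi_l|\le\Big(\sum_{j<l}x_{jl}^2\Big)^{3/4}\Big(16\sum_{j<l}w_j^2w_l^2\Big)^{1/4}\le1.$$

The entries of $\mathsf A(k)$ are nonnegative and nonincreasing in $k$. Thus $\|\mathsf A(k)\|\le k_*$ for $k\ge k_*$. If $-k^2$ is an eigenvalue with $k\ge k_*$, then $k\le\|\mathsf A(k)\|+a\le k_*+a$. ∎

For collapse we use Glassey's convexity argument [G], applied to the total moment of inertia.

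**Lemma 7.2.** Let $W$ be homogeneous of degree $-2$, and let $x\psi(0)\in L^2$. Then
$$I(t)=\tfrac12\|x\psi(t)\|^2+\sum_jM_j|y_j(t)|^2$$
is finite and continuous on $(T_-,T_+)$, and
$$I''=4E-2\sum_j\alpha_j|q_j|^2.$$

*Proof.* Work on a short interval on which (25) holds. For $u=\psi^{\varepsilon/2}$, put $Y_\varepsilon=\|xu\|^2$ and $Z_\varepsilon=\operatorname{Im}\int\bar u\,x\cdot\nabla u$. The sources in the equation for $u$ are Schwartz functions, so the standard computation gives
$$Y_\varepsilon'=4Z_\varepsilon+2\operatorname{Im}\sum_j\bar q_j\langle|x|^2\rho_j,u\rangle,\qquad Z_\varepsilon'=2\|\nabla u\|^2-2\operatorname{Re}\sum_j\bar q_j\langle\rho_j,(x\cdot\nabla+\tfrac32)u\rangle.$$
Since $(x-y_j)\rho_j=-\varepsilon\nabla\rho_j$, we have
$$\langle|x|^2\rho_j,u\rangle=(|y_j|^2+3\varepsilon)\psi^\varepsilon+2\varepsilon\,y_j\cdot\nabla\psi^\varepsilon+\varepsilon^2\Delta\psi^\varepsilon,$$
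$$\langle\rho_j,(x\cdot\nabla+\tfrac32)u\rangle=y_j\cdot\nabla\psi^\varepsilon+\varepsilon\Delta\psi^\varepsilon+\tfrac32\psi^\varepsilon,$$
with the right sides evaluated at $y_j$. At that point $\varepsilon\nabla\psi^\varepsilon$ and $\varepsilon^2\Delta\psi^\varepsilon$ are $O(\varepsilon^{1/4})$. For the gradient this uses $\nabla G^\varepsilon(0)=0$. Also $\operatorname{Im}\bar q_j\psi^\varepsilon=\operatorname{Im}\bar q_jr_j^\varepsilon$.

By (25), the function
$$Y_\varepsilon(t)-Y_\varepsilon(0)-4\int_0^tZ_\varepsilon$$
is therefore uniformly bounded and tends to $0$ for each $t$. Expanding the current as in Section 2 gives $|Z_\varepsilon|\lesssim1+Y_\varepsilon^{1/2}$. Gronwall's inequality bounds $Y_\varepsilon$, so $x\psi(t)\in L^2$. Passing to the limit gives
$$\|x\psi(t)\|^2=\|x\psi(0)\|^2+4\int_0^tZ,\qquad Z=\int x\cdot J.$$

Next, mollify (1) and evaluate at $y_j$:
$$\Delta\psi^\varepsilon(y_j)=-i\frac d{dt}\big[(c_\varepsilon+\alpha_j)q_j+r_j^\varepsilon\big]+iv_j\cdot\nabla\psi^\varepsilon(y_j)-\sum_lq_l\,p_\varepsilon(y_j-y_l).$$
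Since $\varepsilon p_\varepsilon(0)=c_\varepsilon/2$, it follows that $\varepsilon\Delta\psi^\varepsilon(y_j)=-\frac12c_\varepsilon q_j+o(1)$ in $H^{-3/4}$. By (6) and (25), we obtain in distributions
$$Z_\varepsilon'=2e_\varepsilon+\sum_j\Big[\big(2(c_\varepsilon+\alpha_j)+c_\varepsilon-3(c_\varepsilon+\alpha_j)\big)|q_j|^2-y_j\cdot F_j^\varepsilon\Big]+o(1).$$
The divergent terms cancel, leaving
$$Z'=2Q_y(\psi)-\sum_j\alpha_j|q_j|^2-\sum_jy_j\cdot F_j.$$
Differentiate $I'=2Z+2\sum_jM_jy_j\cdot v_j$, and use (3) and $y\cdot\nabla W=-2W$. ∎

**Proof of Theorem C.** (1) Put $\lambda=\big(\sum_{j<l}r_{jl}^{-2}\big)^{1/2}$. By Lemma 7.1,
$$E\ge g\lambda^2-\mathfrak m(\Omega\lambda+a)^2.$$
If $g>\Omega^2\mathfrak m$, conservation of energy bounds $\lambda$. So $d(y(t))$ is bounded below, and the solution is global by Theorem A.

(2) If all $\alpha_j\ge0$ and $E<0$, Lemma 7.2 gives $I''\le4E<0$. Since $I\ge0$, both $T_\pm$ are finite. By Theorem A, both are collision times.

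To construct such data, take $v=0$. Fix $y_1,y_3,\dots,y_n$, and let $r=|y_1-y_2|$ be small. With $k=\Omega/r$, set
$$\psi=q\sum_{j=1}^2\frac{e^{-k|x-y_j|}}{4\pi|x-y_j|},$$
and choose $q>0$ so that $\|\psi\|^2=\mathfrak m$. Then $x\psi\in L^2$, and scaling gives $q^2=c\,\mathfrak m/r$. This function is the two-centre eigenfunction for $\alpha=0$, and its charges at the other centres vanish. Therefore
$$E=-k^2\mathfrak m+(\alpha_1+\alpha_2)q^2+W(y)=\frac{g-\Omega^2\mathfrak m}{r^2}+O(1/r).$$
If $g<\Omega^2\mathfrak m$, this is negative for small $r$. ∎
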